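\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\Lodd}{\Lambda_{\mathrm{odd}}}
\newcommand{\Leven}{\Lambda_{\mathrm{even}}}

\begin{document}

\title[Signed Euler forms and braid group orbits]{Signed Euler forms and braid group orbits of full exceptional sequences}
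\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{exceptional sequence, braid group action, Euler form, Fukaya category, gentle algebra.}
\subjclass[2020]{16E35, 18G80, 53D37}

\begin{abstract}
Chang, Haiden and Schroll disproved a conjecture of Bondal--Polishchuk by finding Fukaya categories of surfaces whose full exceptional sequences fall into infinitely many braid group orbits. We give an elementary proof of their theorem, for every grading and over every field. When morphisms are counted with suitable signs, the Euler form becomes an orthogonal direct sum. Mutations respect the two summands modulo any integer $m$, whereas the $r$-th member of an explicit family of sequences does so only if $m$ divides $r$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A full exceptional sequence, such as Beilinson's sequence of line bundles on projective space, serves as a basis of a triangulated category. Mutation turns one such basis into another, and on sequences of length $n$ the mutations generate an action of the braid group $\mathfrak B_n$. It was proposed in~\cite{BP94} that this accounts for all of them.

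\begin{conjecture}[Bondal--Polishchuk]
Any two full exceptional sequences in a triangulated category are related by mutations and shifts of their terms.
\end{conjecture}

Throughout, the terms of a sequence are taken up to isomorphism and shift, so the conjecture says that $\mathfrak B_n$ has a single orbit. This holds, for example, for hereditary algebras~\cite{C93,R94}, del Pezzo surfaces~\cite{KO95} and gentle algebras of genus zero~\cite{CS22}. The first counterexamples are due to Chang, Haiden and Schroll \cite[Theorems 1.1 and 5.4]{CHS23}, and the purpose of this paper is to give a short proof of their result.

\begin{theorem}[Chang--Haiden--Schroll]\label{thm:intro}
Let $S$ be a compact connected oriented surface of genus $g$ with $b$ boundary components, where $b=1$ and $g\geq2$, or $b=2$ and $g\geq1$. Let $M\subset\partial S$ be a set of two points which meets every boundary component, and let $\nu$ be any line field on $S$. Then the full exceptional sequences in the partially wrapped Fukaya category $\mathcal F(S,M,\nu)$ form infinitely many braid group orbits.
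\end{theorem}

This follows from Proposition~\ref{prop:quiver} and Theorem~\ref{thm:main} below. The idea is as follows. The category has a full exceptional sequence $P_1,\ldots,P_n$, where $n=2g+b\geq 4$, with two basic morphisms $x^{j-i},y^{j-i}\colon P_i\to P_j$ whenever $i<j$. We ignore their degrees, and count $x$ with the sign $+1$ and $y$ with the sign $-1$. The resulting Euler form on $\Z^n$ has $\chi(e_i,e_j)=1+(-1)^{j-i}$ for $i<j$, so the basis vectors of odd index are orthogonal to those of even index. Hence mutations preserve the property that, modulo $m$, the class of each term is supported on indices of a single parity. Twisting $r$ times along a four-term complex gives a full exceptional sequence with classes
\[
e_1+rc,\ \ldots,\ e_4+rc,\ e_5,\ \ldots,\ e_n,\qquad c=-e_1-e_2+e_3+e_4,
\]
and this sequence has the property exactly when $m$ divides $r$.

Let us compare this with earlier proofs. In~\cite{CHS23} the classification of objects by curves is used to translate exceptional sequences into branched coverings of the disk, and the conclusion is drawn from theorems of Birman--Hilden and Ghaswala--McLeay on mapping class groups. That paper also suggests separating orbits by means of the covering involution, when $\nu$ is invariant under it. Nordskova~\cite{N26} has used the analogous strategy to find a counterexample on a smooth projective threefold.

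The closest work is the algebraic proof of Nakago and Takahashi~\cite{NT25}, which treats the case where the field is $\mathbb C$ and all arrows have degree zero. Our sequences are the graded versions of theirs, and the spherical object which produces them already appears in work of Dugas~\cite{D21}. The simplification lies in telling the orbits apart. For this, \cite{NT25} first realizes mutations by twists along a chain of $1$-spherical objects. The case $n=4$ is then settled with a second $3$-spherical object, the Serre functor and the standard $t$-structure, and the case $n\geq5$ by a different argument with strong exceptional sequences. The congruence above replaces all of these steps, and it does not depend on $n$, the grading or the field. The idea of making exceptional objects orthogonal by evaluating an equivariant Euler form at an element of finite order is Polishchuk's~\cite{P11}, and our signs are an elementary instance of it. Congruences are also used by Eliseev~\cite{E26} to separate orbits of numerical exceptional bases for projective spaces.

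Besides generalities on twisted complexes and the classification of surfaces, we use only the presentation of $\mathcal F(S,M,\nu)$ by generators from~\cite{HKK17}. The correspondence with branched coverings in~\cite{CHS23} is neither needed nor reproved.

\section{Fukaya categories of surfaces with two marked points}

Fix a field $\mathbf k$. Let $\cala$ be the graded $\mathbf k$-linear category given by the quiver with relations
\begin{equation}\label{eq:quiver}
P_1\underset{y_1}{\overset{x_1}{\rightrightarrows}}P_2
\underset{y_2}{\overset{x_2}{\rightrightarrows}}\cdots
\underset{y_{n-1}}{\overset{x_{n-1}}{\rightrightarrows}}P_n,
\qquad x_{i+1}y_i=0=y_{i+1}x_i,
\end{equation}
where the arrows have arbitrary integer degrees. For $i<j$ there are two non-zero paths from $P_i$ to $P_j$, which we abbreviate to $x^{j-i}$ and $y^{j-i}$. In this section we set up the homotopy category $\calt=H^0(\Tw\,\cala)$ of twisted complexes over $\cala$ and show the following.

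\begin{proposition}\label{prop:quiver}
For $(S,M,\nu)$ as in Theorem~\ref{thm:intro}, the category $\mathcal F(S,M,\nu)$ is triangle equivalent to $\calt$, for $n=2g+b\geq4$ and some choice of degrees of the arrows.
\end{proposition}

\subsection{Twisted complexes and mutations}

A \emph{twisted complex} $X$ is a finite direct sum of shifts of the $P_i$ together with a strictly triangular matrix $\delta_X$ of morphisms between the summands, of degree one and with $\delta_X^2=0$. The complex $\hom(X,Y)$ has as a basis the non-zero paths, including the trivial ones, from a summand of $X$ to a summand of $Y$. Its differential is $df=\delta_Yf-(-1)^{|f|}f\delta_X$, and its cohomology is the finite-dimensional space $\Hom^\bullet(X,Y)=\bigoplus_\ell\Hom_\calt(X,Y[\ell])$.

An object $X$ is \emph{exceptional} if $\dim\Hom^\bullet(X,X)=1$. A sequence of exceptional objects $X_i$ is \emph{exceptional} if $\Hom^\bullet(X_j,X_i)=0$ for $j>i$, and \emph{full} if it also generates the category. An example is $(P_1,\ldots,P_n)$. For any two objects, evaluation and coevaluation define
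\[
L_XY=\Cone\big(\Hom^\bullet(X,Y)\otimes X\to Y\big),\qquad
R_YX=\Cone\big(X\to\Hom^\bullet(X,Y)^*\otimes Y\big).
\]
Up to shifts, the generator $\sigma_i$ of $\mathfrak B_n$ replaces the pair $(X,Y)=(X_i,X_{i+1})$ in a full exceptional sequence by $(Y,R_YX)$, and $\sigma_i^{-1}$ replaces it by $(L_XY,X)$.

\subsection{From surfaces to quivers}

We use the following description from \cite[Section 3.4]{HKK17}. Suppose that a collection of arcs with endpoints in $M$ and disjoint interiors cuts $S$ into polygons, each of which has exactly one edge on $\partial S$. Then $\mathcal F(S,M,\nu)$ is the homotopy category of twisted complexes over the graded category whose objects are these arcs, and whose morphisms have as a basis the identities and the angles from one arc to another at a marked point. Angles are taken inside $S$, in a direction fixed by the orientation. Two angles compose by concatenation when this is possible, and to zero otherwise. The line field enters only through the degrees.

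\begin{proof}[Proof of Proposition~\ref{prop:quiver}]
Take two oriented disks, indexed by $t\in\Z/2$. On the boundary of each place, in positive order, a marked point and disjoint intervals numbered $1,\ldots,n$. Join equally numbered intervals by bands so as to obtain an oriented surface. Label the gap before the $i$-th interval on the disk $t$ by $(i,t)\in\Z/n\times\Z/2$. Along the boundary of the surface, the gap $(i,t)$ is followed by $(i+1,t+1)$. So there is one boundary component if $n$ is odd, and there are two, with a marked point on each, if $n$ is even. Since the Euler characteristic is $2-n=2-2g-b$, we may identify this marked surface with $(S,M)$.

Extend the cores of the bands by chords to the two marked points. The complement of these $n$ arcs is a collar of $\partial S\setminus M$, so they cut $S$ into two polygons with one boundary edge each. The arcs arrive at both marked points in the same order. Calling the angles between consecutive arcs $x_i$ at one point and $y_i$ at the other, we obtain~\eqref{eq:quiver}.
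\end{proof}

\section{An invariant of the braid group action}

In this section we attach classes in $\Lambda=\Z^n$ to certain twisted complexes, and derive a congruence which mutations preserve (Proposition~\ref{prop:invariant}). Define a bilinear form on the standard basis of $\Lambda$ by
\begin{equation}\label{eq:form}
\chi(e_i,e_j)=
\begin{cases}
1+(-1)^{j-i}&\text{if }i<j,\\
1&\text{if }i=j,\\
0&\text{if }i>j.
\end{cases}
\end{equation}
Let $\Lodd$ and $\Leven$ be spanned by the $e_i$ with $i$ odd and with $i$ even, respectively. These two sublattices are orthogonal under $\chi$, in either order.

\subsection{Signed complexes}

Suppose that the summands of some twisted complexes have been labelled by signs $\pm1$. To a path with $\ell$ letters $y$, going from a summand labelled $\epsilon$ to a summand labelled $\epsilon'$, we give the sign $(-1)^\ell\epsilon\epsilon'$. A linear combination of paths of one sign is said to have that sign. Signs multiply under composition.

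\begin{definition}
A \emph{signed complex} is a twisted complex $X=\bigoplus_aP_{i_a}[s_a]$ with labels $\epsilon_a=\pm1$ for which $\delta_X$ has sign $-1$. Its \emph{class} is $[X]=\sum_a\epsilon_ae_{i_a}\in\Lambda$.
\end{definition}

We label $P_i$ by $+1$, so that $[P_i]=e_i$. If $X$ and $Y$ are signed complexes, then the differential of $\hom(X,Y)$ reverses signs. Thus $\Hom^\bullet(X,Y)$ is graded by sign as well as by degree, and the difference between the dimensions of its two parts can be computed on $\hom(X,Y)$. Counting paths gives
\begin{equation}\label{eq:euler}
\dim\Hom^\bullet(X,Y)_+-\dim\Hom^\bullet(X,Y)_-=\chi([X],[Y]).
\end{equation}

\begin{lemma}\label{lem:classes}
Let $X$ and $Y$ be signed complexes with classes $u$ and $v$.
\begin{enumerate}
\item The objects $L_XY$ and $R_YX$ are represented by signed complexes with classes $v-\chi(u,v)u$ and $u-\chi(u,v)v$, respectively.
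\item If $X$ is exceptional and $Y$ is isomorphic in $\calt$ to a shift of $X$, then $v=\pm u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Represent a basis of $\Hom^\bullet(X,Y)$ by homogeneous cocycles $f_j$ of signs $\epsilon_j$. By~\eqref{eq:euler} we have $\sum_j\epsilon_j=\chi(u,v)$. The cone $L_XY$ is the sum of $Y$ and one shifted copy of $X$ for each $j$, and its differential has components $\delta_Y$, $\pm\delta_X$ and $f_j$. Keep the labels of $Y$, and multiply those of the $j$-th copy of $X$ by $-\epsilon_j$. Every component now has sign $-1$, and the class is $v-\sum_j\epsilon_ju$. For $R_YX$, keep the labels of $X$ and multiply those of the $j$-th copy of $Y$ by $-\epsilon_j$.

(2) The space $\Hom^\bullet(X,Y)$ is one-dimensional, so the invertible element which spans it has a sign $\epsilon$. Composition with this element is a bijection $\Hom^\bullet(P_i,X)\to\Hom^\bullet(P_i,Y)$ which multiplies signs by $\epsilon$. By~\eqref{eq:euler}, $\chi(e_i,v)=\epsilon\chi(e_i,u)$ for all $i$. The matrix~\eqref{eq:form} is unitriangular, so $v=\epsilon u$.
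\end{proof}

\subsection{Split sequences}

\begin{definition}
Let $m\geq0$ be an integer. A full exceptional sequence in $\calt$ is \emph{$m$-split} if each of its terms is isomorphic, up to shift, to a signed complex whose class lies in $\Lodd+m\Lambda$ or in $\Leven+m\Lambda$.
\end{definition}

\begin{proposition}\label{prop:invariant}
The action of $\mathfrak B_n$ preserves the set of $m$-split sequences.
\end{proposition}

\begin{proof}
Let $u$ and $v$ be the classes of the $i$-th and $(i+1)$-st terms. By Lemma~\ref{lem:classes}(1), the new term created by $\sigma_i^{\pm1}$ has class $u-\chi(u,v)v$ or $v-\chi(u,v)u$. If $u$ and $v$ lie in the same one of the two subgroups, then so does the new class. Otherwise $\chi(u,v)\in m\Z$ by orthogonality, and the new class is congruent to $u$ or $v$ modulo $m\Lambda$.
\end{proof}

\section{A family of full exceptional sequences}

Assume from now on that $n\geq4$, and let $\calb\subset\calt$ be the triangulated subcategory generated by $P_1,\ldots,P_4$. It contains the twisted complex
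\[
E=\big(P_1\xrightarrow{\ y_1\ }P_2\xrightarrow{\ x_2\ }P_3\xrightarrow{\ y_3\ }P_4\big),
\]
whose summands are shifted so that the three arrows have degree one. The dg functor $X\mapsto\Cone(\hom(E,X)\otimes E\to X)$ induces an exact functor $T\colon\calb\to\calb$ with $TX\cong L_EX$. This section is devoted to the following statement, which for arrows of degree zero is in~\cite{NT25}.

\begin{proposition}\label{prop:family}
For every $r\geq0$,
\[
\mathbf X_r=(T^rP_1,\ldots,T^rP_4,P_5,\ldots,P_n)
\]
is a full exceptional sequence in $\calt$.
\end{proposition}

The reason is that $E$ is spherical in $\calb$ and $T$ is its Seidel--Thomas twist~\cite{ST01}. As the dimension of this sphere can be any integer, we give the whole argument.

\begin{lemma}\label{lem:spherical}
The space $\Hom^\bullet(E,E)$ has the basis $1,\eta$, where $\eta$ is the path $x^3$ from the first summand to the last. For every $X\in\calb$, the coefficient of $\eta$ in the composite defines a perfect pairing $\Hom^\bullet(X,E)\times\Hom^\bullet(E,X)\to\mathbf k$.
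\end{lemma}

\begin{proof}
The table lists all basis paths of $\hom(P_i,E)$ and $\hom(E,P_i)$, and all non-zero differentials up to a factor $\pm1$.
\[
\begin{array}{c|l|c}
\text{complexes}&\text{differentials}&\text{remaining path}\\ \hline
\hom(P_1,E),\ \hom(E,P_4)&1\mapsto y,\quad x\mapsto x^2,\quad y^2\mapsto y^3&x^3\\
\hom(P_2,E),\ \hom(E,P_3)&1\mapsto x,\quad y\mapsto y^2&x^2\\
\hom(P_3,E),\ \hom(E,P_2)&1\mapsto y&x\\
\hom(P_4,E),\ \hom(E,P_1)&\text{none}&1
\end{array}
\]
So $\Hom^\bullet(P_i,E)$ and $\Hom^\bullet(E,P_i)$ are lines spanned by $x^{4-i}$ and $x^{i-1}$, and the composite of these two cocycles is $\eta$.

Every path occurring in a coboundary in $\hom(E,E)$ begins or ends with one of $y_1,x_2,y_3$. Neither $x_3x_2x_1$ nor a trivial path does, so $1$ and $\eta$ are independent in cohomology. On the other hand, $E$ is an iterated extension of shifts of $P_1$, $\Cone(x_2)$ and $P_4$. Composition with $x_2$ is a bijection $\Hom^\bullet(P_3,E)\to\Hom^\bullet(P_2,E)$, so $\Hom^\bullet(\Cone(x_2),E)=0$ and hence $\dim\Hom^\bullet(E,E)\leq2$.

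Finally, the pairing gives a map $\Hom^\bullet(X,E)\to\Hom^\bullet(E,X)^*$ which is natural in $X$. It is bijective for $P_1,\ldots,P_4$, and therefore for all $X\in\calb$ by the five lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:family}]
Let $X,Y\in\calb$ and put $U=\Hom^\bullet(E,X)$ and $V=\Hom^\bullet(E,Y)$. Write $\ev_X\colon U\otimes E\to X$ for the evaluation and $\theta\colon TX\to U\otimes E[1]$ for the connecting morphism. If $W$ is the space of all linear maps $U\to V$, then
\[
\Hom^\bullet(U\otimes E,V\otimes E)=(W\otimes1)\oplus(W\otimes\eta),
\]
and composition gives a commutative square
\[
\begin{CD}
W\otimes1 @>{\ev_Y\circ-}>> \Hom^\bullet(U\otimes E,Y)\\
@V{-\circ\theta}VV @VV{-\circ\theta}V\\
\Hom^\bullet(TX,V\otimes E) @>{\ev_Y\circ-}>> \Hom^\bullet(TX,Y).
\end{CD}
\]
The top map is bijective by the definition of $V$. By Lemma~\ref{lem:spherical}, composition with $\ev_X$ followed by projection is a bijection $\Hom^\bullet(X,V\otimes E)\to W\otimes\eta$. So composition with $\ev_X$ is injective with image complementary to $W\otimes1$, and the long exact sequence shows that the left map is bijective too. Consequently the right and bottom maps have isomorphic kernels and equal cokernels. They belong to long exact sequences whose third terms are $\Hom^\bullet(X,Y)$ and $\Hom^\bullet(TX,TY)$, respectively. Therefore
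\[
\dim\Hom^\bullet(TX,TY)=\dim\Hom^\bullet(X,Y),
\]
and $T$ takes exceptional sequences to exceptional sequences.

Suppose that $X_1,\ldots,X_4$ generate $\calb$. As $T$ is exact, the triangulated subcategory generated by the $TX_i$ contains
\[
TE\cong\Cone\big((1,\eta)\colon E\oplus E[-|\eta|]\to E\big)\cong E[1-|\eta|].
\]
By the triangles defining the $TX_i$ it then contains every $X_i$, so it equals $\calb$. By induction, $(T^rP_1,\ldots,T^rP_4)$ is a full exceptional sequence in $\calb$. Since $\Hom^\bullet(P_j,\calb)=0$ for $j\geq5$, the proposition follows.
\end{proof}

\section{Non-transitivity of the braid group action}

It remains to evaluate the invariant on the family. Together with Proposition~\ref{prop:quiver}, the next result proves Theorem~\ref{thm:intro}.

\begin{theorem}\label{thm:main}
Let $n\geq4$. Over any field, and for any degrees of the arrows in~\eqref{eq:quiver}, the full exceptional sequences $\mathbf X_0,\mathbf X_1,\mathbf X_2,\ldots$ in $\calt$ lie in pairwise distinct $\mathfrak B_n$-orbits.
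\end{theorem}

\begin{proof}
The labels $-1,-1,+1,+1$ make $E$ a signed complex with class $c=-e_1-e_2+e_3+e_4$. By~\eqref{eq:form} we have $\chi(c,e_i)=-1$ for $1\leq i\leq4$, and hence $\chi(c,c)=0$. Since $TX\cong L_EX$, Lemma~\ref{lem:classes}(1) shows by induction on $r$ that $T^rP_i$ is represented by a signed complex with class $e_i+rc$.

We claim that $\mathbf X_r$ is $m$-split if and only if $r\in m\Z$. If $r\in m\Z$, then the classes of the terms are congruent to $e_1,\ldots,e_n$ modulo $m\Lambda$, so $\mathbf X_r$ is $m$-split. Conversely, if $\mathbf X_r$ is $m$-split, then by Lemma~\ref{lem:classes}(2) the vector $e_1+rc$ lies in $\Lodd+m\Lambda$ or in $\Leven+m\Lambda$. Its third and fourth coordinates both equal $r$, so $r\in m\Z$ in either case.

If $\mathbf X_r$ and $\mathbf X_s$ lie in one orbit, then Proposition~\ref{prop:invariant}, applied with $m=r$ and with $m=s$, gives $s\in r\Z$ and $r\in s\Z$. Thus $r=s$.
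\end{proof}

For a concrete instance, the first term of $\mathbf X_1$ is, up to shift, the complex $P_2\xrightarrow{x_2}P_3\xrightarrow{y_3}P_4$. Its class $-e_2+e_3+e_4$ involves indices of both parities, so this object occurs in no sequence obtained from $(P_1,\ldots,P_n)$ by mutations.

\begin{remark}
Suppose that every $x_i$ has even degree and every $y_i$ has odd degree. Labelling $P_i[s]$ by $(-1)^s$ then makes every twisted complex signed, and $(\Lambda,\chi)$ is the Grothendieck group of $\calt$ with its usual Euler form. For these gradings the infinitely many orbits are therefore already distinguished in $K_0(\calt)$. The labels allow the same computation to be made for all other gradings.
\end{remark}

\end{document}
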